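# A short proof that Steiner forest has a PTAS in doubling metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Chan, Hu and Jiang that Steiner forest has a randomized polynomial-time approximation scheme in doubling metrics, within their running time bound. The algorithm recursively samples four random partitions of each cluster and runs one dynamic program. Unlike the previous algorithms, it does not decompose the input into sparse instances, and its analysis needs no information about where Steiner points lie.

## 1. Introduction

An instance of *Steiner forest* is a finite metric space $(X,d)$ with a set $W$ of $n\ge2$ pairs of points, called terminals. A graph on $X$ is *feasible* if it connects every pair in $W$. Its weight $w$ is the total length of its edges, and $\mathrm{OPT}$ is the least weight of a feasible graph. The space has *doubling dimension* at most $k$ if every ball is covered by $2^k$ balls of half the radius. We take $k$ to be a positive integer and, without loss of generality, $0<\varepsilon\le1/2$.

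**Theorem 1.** *In doubling dimension at most $k$, a randomized algorithm finds a feasible graph whose weight is at most $(1+\varepsilon)\mathrm{OPT}$ with probability at least $1/2$. It first computes nets of at most $n$ balls of $X$, and then runs in time*
$$n^{O(k)}\cdot\exp\!\big((k/\varepsilon)^{O(k)}\sqrt{\log n}\big).$$
*If $X$ is given explicitly, the total time is at most $(|X|+n)^{O(1)}\exp\big((k/\varepsilon)^{O(k)}\sqrt{\log n}\big)$.*

This implies the main theorem of Chan, Hu and Jiang [CHJ], who assume that nets of balls can be computed efficiently and obtain the same bound with $n^{2^{O(k)}}$ in place of $n^{O(k)}$. Like them, we compute with real numbers and sample truncated exponential variables.

### Previous work

Borradaile, Klein and Mathieu [BKM] gave a PTAS in the Euclidean plane, and Bateni and Hajiaghayi [BH] simplified its analysis. Bateni, Hajiaghayi and Marx [BHM] gave one for planar graphs and graphs of bounded treewidth. For doubling metrics we know of two proofs.

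- **Chan, Hu and Jiang [CHJ]** follow the TSP framework of Bartal, Gottlieb and Krauthgamer [BGK]. They prove a lemma on the location of Steiner points, use it to estimate the local weight of the optimum, and recursively cut the input into sparse instances. These are solved by a dynamic program over basic, promoted and virtual "adaptive cells".
- **Bartal and Gottlieb [BG]** obtain a deterministic algorithm with running time $N\cdot2^{(1/\varepsilon)^{O(k^2)}(\log\log N)^2}$ on $N$ points. They combine prize-collecting clustering [BHM, EKM], a structure theorem for Steiner trees, a "forest banyan" built from light spanners, a decomposition into sparse instances, and a special clustering with its own dynamic program. For fixed $k$ and $\varepsilon$, their algorithm is faster than ours.

### What is new

The contribution is the proof. Both earlier algorithms find and remove dense regions, and so both must control the unknown Steiner points. Here dense regions appear only in the analysis.

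The main step is a patching lemma (Lemma 5) that holds for an arbitrary graph. It greedily groups edges that crowd into a ball, and replaces the edges of each group that are cut high in the hierarchy by a single path. Taking the best of four partitions then leaves few edges between the children of each cluster, apart from a set of negligible cost.

The proof uses no auxiliary approximation algorithm, spanner or sparse decomposition, and it quotes no result from the literature.

### Borrowed ideas

Random hierarchies, portals and bottom-up patching are due to Arora [A], and Talwar [T] brought this framework to doubling metrics. From [BGK] come the ideas that a dense ball can pay for a net and that the dynamic program can choose among random partitions. Our menu of partitions has the form of the $\gamma$-split-tree of Ren and Salavatipour [RS]. Each partition uses the exponential shifts of Miller, Peng and Xu [MPX]. Classifying terminals by a list of balls, and joining components when this misclassifies a terminal, is from [BHM].

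## 2. Preliminaries

We identify graphs with their edge sets, and write $G\vdash H$ if the ends of every edge of $H$ are connected in $G$. Thus $G$ is feasible when $G\vdash W$. An edge *leaves* a set $C$ if exactly one of its ends is in $C$. The *boundary* $\partial_GC$ is the set of points of $C$ incident to an edge of $G$ that leaves $C$.

A *$\rho$-net* of a set is a maximal subset with pairwise distances greater than $\rho$. We use the doubling dimension only through the following packing bound:
$$\text{a $\rho$-net of a set of diameter at most $R$ has at most $(4R/\rho)^k$ points, for $\rho\le R$.}\tag{1}$$
To see it, apply the doubling property $\lceil\log_2(2R/\rho)\rceil$ times. Each resulting ball contains at most one net point.

Let $L=\lceil\log_4(4n^3/\varepsilon)\rceil$. Call an instance *normalized* if it satisfies (1) and all its nonzero distances lie in $(1,4^L]$. Sections 3–6 treat normalized instances. Section 7 gives the routine reduction to this case.

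We use the constants
$$\Delta=64^k,\qquad \beta=256\ln(2\Delta)=O(k),\qquad \Lambda=e^{16\beta}=2^{O(k)}.$$

## 3. A menu of random partitions

Let $C$ have diameter at most $4^i$. A *random split* of $C$ at level $i$ is the following partition.

1. Take a $4^{i-2}$-net of $C$. By (1) it has at most $\Delta$ points.
2. Give each net point $z$ an independent exponential variable $\xi_z$ of rate $\lambda=\beta/4^{i+2}$, conditioned on $\xi_z\le4^{i-2}$.
3. Assign each $x\in C$ to the net point $z$ that minimizes $d(x,z)-\xi_z$.

Each point is assigned to a net point within distance $2\cdot4^{i-2}$. So there are at most $\Delta$ parts, each of diameter at most $4^{i-1}$.

For a split $P$ and a nonempty $S\subseteq C$, let $\mathrm{ex}_P(S)$ be the number of parts meeting $S$, minus one.

**Lemma 2.** *If $\operatorname{diam}S\le\sigma$, then $\mathbb E\,\mathrm{ex}_P(S)\le\frac14\big(e^{\beta\sigma/4^i}-1\big)$.*

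*Proof.* We may assume that the net has at least two points. First omit the conditioning. Fix $x\in S$ and put
$$a_z=d(x,z)+\max_{z'\ne z}\big(\xi_{z'}-d(x,z')\big).$$
The events $\xi_z>a_z$ are disjoint, since each says that $z$ is the unique minimizer for $x$. If some point of $S$ is assigned to $z$, then $\xi_z\ge a_z-2\sigma$. As $\xi_z$ is exponential and independent of $a_z$,
$$\Pr[\xi_z\ge a_z-2\sigma]\le e^{2\lambda\sigma}\Pr[\xi_z>a_z].$$
Summing over $z$ gives $\mathbb E\,\mathrm{ex}_P(S)\le e^{2\lambda\sigma}-1$.

Each $\xi_z$ exceeds $4^{i-2}$ with probability $1/(2\Delta)$, so the conditioning event has probability at least $1/2$. Conditioning therefore at most doubles the expectation. Finally, $2(e^{2\lambda\sigma}-1)\le\frac14(e^{16\lambda\sigma}-1)$ by convexity. ∎

The algorithm builds a tree of *clusters*, called the **menu**. The root is $X$, at level $L$. Each cluster $C$ of level $\ell(C)\ge1$ receives four independent random splits, and every part of each split becomes a cluster of level $\ell(C)-1$. Different nodes count as different clusters even if they are equal as sets. Level-0 clusters are singletons. Each point lies in $4^{L-i}$ clusters of level $i$, so the menu has at most $2\cdot4^L|X|$ clusters.

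A **hierarchy** is obtained by starting at the root and choosing one split for every cluster reached. Its parts are the *children* of that cluster. Given a hierarchy, let $N_i(S)$ be the number of its level-$i$ clusters that meet $S$. For $i<0$ put $N_i=N_0$.

A rule for choosing a hierarchy is *local* if the choice at $C$ depends only on the set $C$, its level and its four splits.

**Lemma 3.** *Let the hierarchy be chosen by a local rule, and let $i\le L$.*

*(a) If $S\neq\emptyset$ and $\operatorname{diam}S\le\sigma\le4^{i+2}$, then $\mathbb E N_i(S)\le\Lambda$ and $\mathbb E[N_i(S)-1]\le\Lambda\sigma/4^{i+2}$.*

*(b) For any two points $x,y$, we have $\mathbb E[N_i(\{x,y\})-1]\le2\beta\, d(x,y)/4^i$.*

*Proof.* Let $S$ be any nonempty set of diameter at most $\sigma$. Condition on the level-$h$ clusters of the hierarchy. Since the rule is local, their splits are still independent random splits. For each such cluster $C$ meeting $S$, bound $\mathrm{ex}_P(S\cap C)$ for the chosen split by the sum over all four splits. Lemma 2 gives
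$$\mathbb E N_{h-1}(S)\le e^{\beta\sigma/4^h}\,\mathbb E N_h(S).$$
Since $N_L(S)=1$, it follows that $\mathbb E N_i(S)\le e^{\beta\sigma/4^i}$.

Part (a) follows because $\Lambda^\theta-1\le\theta\Lambda$ for $0\le\theta\le1$. Part (b) follows because $\min(1,e^a-1)\le2a$ for $a\ge0$. ∎

The *home* of an edge $e$ is the lowest cluster of the hierarchy that contains both its ends. If the home has level $i$, put $D(e)=4^i$. Then $D(e)\ge w(e)$. For an edge set $F$, let $D(F)=\sum_{e\in F}D(e)$. Under a local rule, Lemma 3(b) shows that every fixed graph $F$ satisfies
$$\mathbb E D(F)\le\sum_{e\in F}\sum_{i=1}^L4^i\cdot\frac{2\beta w(e)}{4^{i-1}}=8\beta L\,w(F).\tag{2}$$

## 4. The dynamic program

The algorithm uses two positive integers $g$ and $b$, fixed in (6) below. Number the points of $X$ once and for all. For a cluster $C$ of the menu we make the following definitions.

- Its *center* is its lowest-numbered point.
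- Its *portals* are the centers of $C$ and of its descendants in the menu at most $g$ levels below it. There are at most $(4\Delta)^{g+1}$ portals.
- $W_C$ is the set of pairs of $W$ that lie inside $C$. The set $T_C$ consists of the terminals in $C$ that are paired with a point outside $C$.
- Its *unit* is $u_C=4^{\ell(C)-g}$. A *portal ball* is a set $C\cap B(p,au_C)$, where $p$ is a portal, $a\ge0$ is an integer, and $B$ denotes a closed ball. Each portal gives at most $4^g+1$ different portal balls.
- A *simple map* is given by a list of at most $b$ portal balls covering $T_C$, each labelled with a portal. It sends $x\in T_C$ to the label of the first ball containing $x$. We identify such a map $f$ with the edge set $\{xf(x):x\in T_C\}$, ignoring loops.

A feasible forest $G$ is **tame** if there is a hierarchy in which every cluster $C$ has these two properties:

- **(T1)** $\partial_GC$ consists of at most $b$ portals of $C$.
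- **(T2)** There is a simple map $f_C:T_C\to\partial_GC$ with $G\vdash f_C$.

**Lemma 4.** *Given a menu that admits a tame forest, one can find a feasible graph of weight at most that of every tame forest in time $(|X|+n)^{O(1)}\,4^L\,2^{O(\Delta bkg)}$.*

*Proof.* A *state* of $C$ is a triple $(I,J,f)$, where $f$ is a simple map and $I,J$ are sets of at most $b$ edges between portals of $C$. The set $I$ records connections that are provided, and $J$ records connections that are assumed. A graph $H$ *realizes* the state if
$$H\vdash I\qquad\text{and}\qquad H\cup J\vdash W_C\cup f.$$

We work up the menu and store at most one graph for each state. At level 0 we store the empty graph, which realizes every state. For a state $(I,J,f)$ of a higher cluster $C$, we try all choices of

- one of the four splits of $C$, with parts $C_a$;
- a state $(I_a,J_a,f_a)$ of each part that has a stored graph $H_a$;
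- a set $E$ of at most $\Delta b$ edges between portals of the parts.

Put $U=E\cup\bigcup_aI_a$. The choice is *valid* if
$$U\vdash I,\qquad U\cup J\vdash\bigcup_aJ_a,\qquad U\cup J\cup\bigcup_af_a\ \vdash\ f\cup\Big(W_C\setminus\bigcup_aW_{C_a}\Big).\tag{3}$$
We store the lightest graph $H=E\cup\bigcup_aH_a$ over the valid choices, if there are any. The output is the graph stored for the root state $(\emptyset,\emptyset,\emptyset)$. Each cluster has $2^{O(bkg)}$ states and $2^{O(\Delta bkg)}$ choices, which gives the running time.

*Every stored graph realizes its state.* By induction $H\vdash U$. So (3) gives $H\vdash I$ and $H\cup J\vdash J_a$ for all $a$. By induction again, $H\cup J\vdash W_{C_a}\cup f_a$. The last condition of (3) now gives $H\cup J\vdash W_C\cup f$. In particular, the output is feasible.

*The output is no heavier than a tame forest $G$.* Let $C$ be a cluster of the hierarchy for $G$. Let $I_C$ be a forest on $\partial_GC$ that connects exactly the pairs connected in the induced subgraph $G[C]$. Let $J_C$ be a forest on $\partial_GC$ that connects exactly the pairs connected in $G$. We show by induction that the state $(I_C,J_C,f_C)$ stores a graph of weight at most $w(G[C])$.

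Use the corresponding states of the children $C_a$, and let $E$ be the set of edges of $G$ with home $C$. It suffices to show that this choice is valid. The set $V=\bigcup_a\partial_GC_a$ contains $\partial_GC$ and all ends of edges in $E$. Since $G$ is a forest, $|E|\le|V|\le\Delta b$.

A path of $G$ between two points of $V$ consists of edges of $E$, paths inside a child between its boundary points, and excursions from $C$ between points of $\partial_GC$. Its ends are therefore connected in $U\cup J_C$. If the path stays in $C$, they are connected in $U$. This gives the first two conditions of (3).

For the third condition, consider an edge of $f_C$ or a pair of $W_C$ split between two children. Each of its ends lies in $V$ or is joined to $V$ by an edge of some $f_{C_a}$. The two resulting points of $V$ are connected in $G$, and hence in $U\cup J_C$. ∎

It remains to show that a nearly optimal tame forest exists. The constructions in the next two sections belong to the analysis only.

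## 5. The patching lemma

Put $M=2\Lambda^2L$.

**Lemma 5.** *There is an integer $r\le(k/\varepsilon)^{O(k)}L^{1/3}$, depending only on $k,\varepsilon,L$, with the following property. For every graph $F$ on $X$ there are a local rule and, for each outcome of the menu, edge sets $Y,Z$ such that $Y\cup Z\vdash F$, each cluster is the home of at most $r$ edges of $Y$, and*
$$\mathbb E\,w(Y)\le(1+\varepsilon)w(F),\qquad \mathbb E D(Y)\le Mw(F),\qquad \mathbb E D(Z)\le2\varepsilon w(F).$$

*Proof.* Let $t$ be the least integer with $4^t\ge32\beta/\varepsilon$, and set
$$K=4^{(t+1)k}\Lambda,\qquad q=1+4K/\varepsilon,\qquad r=\big\lceil4\Lambda q\,(M/\varepsilon)^{1/3}\big\rceil.$$
Both $K$ and $q$ are $(k/\varepsilon)^{O(k)}$, so $r$ has the stated size.

**Step 1: group the edges.** This step does not depend on the menu. An *object* $O$ is a set of points together with a *size* $s(O)\ge\operatorname{diam}O$. Initially the *live* objects are the edges of $F$, with their lengths as sizes. Run the following for stages $j=1,\dots,L$.

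> While some ball of radius $2\cdot4^j$ contains live objects of total size more than $q\,4^{j+1}$, replace these objects by their union, a new live object of size $4^{j+1}$.

The new object is a *group* of stage $j$, and the objects it replaces are its *members*. Every object is a member of at most one group. Members of a stage-$j$ group have size at most $4^{j+1}$.

Creating a group $Q$ reduces the total live size by more than $(q-1)s(Q)$. So the process ends, and the total size $\Gamma$ of all groups ever created satisfies
$$\Gamma\le\frac{w(F)}{q-1}=\frac{\varepsilon\,w(F)}{4K}.\tag{4}$$

**Step 2: choose the hierarchy.** For a cluster $C$ of level $i\ge1$, let $\mathcal O(C)$ consist of the objects that meet $C$, have size at most $4^i$, and are live at the end of stage $i$. The *load* of a split $P$ of $C$ is
$$\sum_{O\in\mathcal O(C)}\mathrm{ex}_P(O\cap C).$$
Of the four splits, choose the first one of least load, and call that load $m_C$. This rule is local.

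By Lemma 2 and convexity, a single random split has expected load at most
$$\mu_C:=\Lambda\,4^{-i}\sum_{O\in\mathcal O(C)}s(O).$$
All objects in $\mathcal O(C)$ lie in one ball of radius $2\cdot4^i$. The stopping condition of stage $i$ therefore gives $\mu_C\le4\Lambda q$.

The value $m_C$ is at most the first load, and it exceeds $r$ only if the other three loads all do. By independence and Markov's inequality,
$$\mathbb E[m_C\mid C]\le\mu_C,\qquad \mathbb E[m_C\mathbf 1_{m_C>r}\mid C]\le\mu_C(\mu_C/r)^3\le\frac{\varepsilon}{M}\mu_C.$$
All objects together have size $w(F)+\Gamma\le2w(F)$. Summing over the clusters of the hierarchy and using Lemma 3(a), we get
$$\mathbb E\sum_C4^{\ell(C)}\mu_C\le\Lambda\sum_{i=1}^L\ \sum_{O:\,s(O)\le4^i}s(O)\,\mathbb E N_i(O)\le Mw(F).$$
Hence
$$\mathbb E\sum_C4^{\ell(C)}m_C\le Mw(F),\qquad \mathbb E\sum_{C:\,m_C>r}4^{\ell(C)}m_C\le\varepsilon w(F).\tag{5}$$

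**Step 3: patch.** Order $X$ by a depth-first traversal of the hierarchy, so that every cluster is an interval. An *ordered path in $O$* visits some points of $O$ in this order. Such a path has two properties:

- **(P1)** At most $N_i(O)-1$ of its edges have $D(e)>4^i$.
- **(P2)** If $C$ meets $O$ and $P$ is the chosen split of $C$, then at most $\mathrm{ex}_P(O\cap C)$ of its edges have home $C$.

We now modify $F$, keeping parallel edges distinct. Every current edge is either *owned* by an object or belongs to $Z$. Initially each edge of $F$ owns itself, and $Z$ is empty. Process the groups in order of creation. For a group $Q$ of stage $j$, do the following.

1. Delete every edge with $D(e)\ge4^j$ that is owned by a member of $Q$.
2. Add the ordered path $\pi_Q$ through all ends of the deleted edges. It is empty if nothing was deleted.
3. Put the edges of $\pi_Q$ with $D(e)\le4^j$ into $Z$. Let $Q$ own the others.

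Each such operation preserves all connections. Throughout, the edges owned by an object $O$ lie on one ordered path in $O$ and satisfy $D(e)\ge s(O)$. Let $Y$ be the set of edges that are owned at the end.

Suppose that $e\in Y$ is owned by $O$ and has home $C$ of level $i$. Then $O$ meets $C$ and $s(O)\le4^i$. In particular, $O$ existed before stage $i$. It did not become a member of a group in a stage $j\le i$, since $e$ would then have been deleted. Thus $O\in\mathcal O(C)$. By (P2), *at most $m_C$ edges of $Y$ have home $C$.*

**Step 4: bound the cost.** For a group $Q$ of stage $j$, put
$$c(Q)=\sum_{e\in\pi_Q}\min\big(D(e),4^{j+1}\big).$$
Since $\operatorname{diam}Q\le4^{j+1}$, this is at least $w(\pi_Q)$. It is also at least $D(\pi_Q\cap Z)$.

By (P1), a member $O$ loses at most $N_{j-1}(O)-1$ edges, and each contributes at most two vertices to $\pi_Q$. Also by (P1), at most $N_{j-t}(Q)$ edges of $\pi_Q$ have $D(e)>4^{j-t}$. Therefore
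$$c(Q)\le2\cdot4^{j-t}\sum_{O\text{ member of }Q}\big(N_{j-1}(O)-1\big)\;+\;s(Q)\,N_{j-t}(Q).$$

By Lemma 3, the quantity $4^j\,\mathbb E[N_{j-1}(O)-1]$ is at most $8\beta s(O)$ if $O$ is an edge of $F$, and at most $\Lambda s(O)/4$ if $O$ is a group. By (1), $Q$ is covered by $4^{(t+1)k}$ balls of radius $4^{j-t+1}$. Applying Lemma 3(a) to each ball gives $\mathbb E N_{j-t}(Q)\le K$.

Each object is a member at most once. Using (4) and $\Lambda\le K$, we obtain
$$\mathbb E\sum_Qc(Q)\le4^{-t}\big(16\beta w(F)+\Lambda\Gamma\big)+K\Gamma\le\frac\varepsilon2w(F)+2K\Gamma\le\varepsilon w(F).$$
So $\mathbb E\,w(Y)\le(1+\varepsilon)w(F)$ and $\mathbb E D(Z)\le\varepsilon w(F)$. The first bound in (5) gives $\mathbb E D(Y)\le Mw(F)$.

Finally, for each cluster $C$ with $m_C>r$, move the edges of $Y$ with home $C$ into $Z$. By the second bound in (5), this adds at most $\varepsilon w(F)$ to $\mathbb E D(Z)$. ∎

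## 6. A nearly optimal tame forest

Fix the parameters of the algorithm as
$$g=\lceil\log_2(16rM/\varepsilon)\rceil,\qquad b=\lceil4g^2r/\varepsilon\rceil.\tag{6}$$
Since $g\le2^g$, we have
$$16gr\,4^{-g}M\le\varepsilon.\tag{7}$$

Given a hierarchy, let $z_l(x)$ be the center of the level-$l$ cluster containing $x$. To *round an edge $xy$ to level $l\ge0$* is to replace it by the walk
$$x=z_0(x),\ z_1(x),\ \dots,\ z_l(x),\ z_l(y),\ \dots,\ z_1(y),\ z_0(y)=y,$$
with loops discarded. We call $z_l(x)z_l(y)$ the *middle edge*. For $l<0$, put $z_l=z_0$ and round to level 0, which changes nothing.

The middle edge has length at most $d(x,y)+2\cdot4^l$. The other edges have total length at most $\frac83 4^l$. So rounding to level $l$ adds at most $5\cdot4^l$ to the weight. If an edge $e$ is rounded to the level of its home, the middle edge disappears and the whole walk weighs at most $3D(e)$.

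**Lemma 6.** *Let $Y,Z$ be edge sets. Suppose each edge of $Y$ is assigned to a cluster containing both its ends, with at most $a$ edges assigned to any cluster. Round each edge assigned to $C$ to level $\ell(C)-g$, and round each edge of $Z$ to the level of its home. In the resulting graph, the boundary of every cluster consists of at most $1+ga$ of its portals.*

*Proof.* The center of a cluster is also the center of every lower cluster that contains that point, because it is the lowest-numbered point.

An edge $z_{h-1}(x)z_h(x)$ lies inside a level-$h$ cluster, so it leaves only clusters of level at most $h-1$. It leaves them through their centers.

Now consider the middle edge of an edge assigned to $C$, and put $l=\max(\ell(C)-g,0)$. Any cluster $C'$ that it leaves is a proper descendant of $C$. If $\ell(C')\le l$, it leaves through the center of $C'$. Otherwise $l<\ell(C')<\ell(C)\le l+g$. In that case it leaves through a portal of $C'$, and $C$ is one of the $g$ nearest ancestors of $C'$. For a given $C'$ there are at most $ga$ edges of this last kind. ∎

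**Lemma 7.** *For every outcome of the menu there is a tame forest $G$, and these forests can be chosen so that $\mathbb E\,w(G)\le(1+14\varepsilon)\mathrm{OPT}$.*

*Proof.* Apply Lemma 5 to an optimal solution $F$. Assign each edge of $Y$ to its home, and round $Y$ and $Z$ as in Lemma 6. The resulting graph $G_1$ is feasible. By (7),
$$\mathbb E\,w(G_1)\le\mathbb E\big[w(Y)+5\cdot4^{-g}D(Y)+3D(Z)\big]\le(1+8\varepsilon)\mathrm{OPT}.$$
A component of $G_1$ that meets $T_C$ must contain a boundary point of $C$. So at most $1+gr\le2gr$ components meet $T_C$.

*Joining close components.* A *link at $C$* is a pair $x,y\in T_C$ lying in different components $A,A'$ of $G_1$ such that
$$d(x,y)\le\varepsilon\min\big(w(A),w(A')\big)+3u_C.$$
The links at all clusters form a multigraph on the components of $G_1$. Choose a spanning forest of this multigraph. It uses at most $2gr$ links at any one cluster.

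Assign each chosen link to its cluster $C$, round it to level $\ell(C)-g$, and add it to $G_1$. Call the result $G_2$. The ends of every link, chosen or not, are connected in $G_2$. By Lemma 6, every boundary in $G_2$ consists of at most $1+g(r+2gr)\le b$ portals. Let $G$ be a spanning forest of $G_2$. Then $G$ is feasible and satisfies (T1).

*Weight.* A rounded link at $C$ weighs at most $\varepsilon\min(w(A),w(A'))+8u_C$. Root each tree of the forest of links, and charge the first term to the child component. Each component is charged at most once, so
$$w(G)\le(1+\varepsilon)w(G_1)+16gr\,4^{-g}\sum_{C:\,T_C\ne\emptyset}4^{\ell(C)}.$$
Every cluster in this sum is left by an edge of $F$. An edge leaves two clusters at each level below its home and no others. So the sum is at most $D(F)$, and $\mathbb E D(F)\le M\cdot\mathrm{OPT}$ by (2). With (7), this gives
$$\mathbb E\,w(G)\le\big((1+\varepsilon)(1+8\varepsilon)+\varepsilon\big)\mathrm{OPT}\le(1+14\varepsilon)\mathrm{OPT}.$$

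*Property (T2).* Fix a cluster $C$. For each component $A$ of $G_1$ that meets $T_C$, take an $\varepsilon w(A)$-net of the points of $T_C$ in $A$. The net has at most $2/\varepsilon$ points, because a closed walk of length at most $2w(A)$ visits all of them.

For each net point $x$, take the portal ball around $z_{\ell(C)-g}(x)$ whose radius is the least multiple of $u_C$ that is at least $\varepsilon w(A)+u_C$. Its center is within $u_C$ of $x$. So this ball contains $C\cap B(x,\varepsilon w(A))$ and is contained in $B(x,\varepsilon w(A)+3u_C)$. Label it with a point of $\partial_GC$ that is connected to $x$ in $G$. Such a point exists because $x\in T_C$ and $G$ is feasible.

List the balls of all these components in nondecreasing order of $w(A)$. There are at most $4gr/\varepsilon\le b$ balls and they cover $T_C$, so they define a simple map $f_C$.

Let $y\in T_C$ lie in the component $A'$ of $G_1$. Suppose the first ball containing $y$ comes from the net point $x$ of the component $A$. Some ball of $A'$ contains $y$, so $w(A)\le w(A')$. Also $d(x,y)\le\varepsilon w(A)+3u_C$. Hence either $A=A'$, or $xy$ is a link at $C$. In both cases $G$ connects $y$ to $x$, and so to $f_C(y)$. ∎

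## 7. Proof of Theorem 1

**Normalized instances.** Build the menu and run the dynamic program. By Lemmas 4 and 7, the output is always feasible and has expected weight at most $(1+14\varepsilon)\mathrm{OPT}$.

We have $4^L=O(n^3/\varepsilon)$ and $g=O(k\log(k/\varepsilon)+\log L)$. Therefore
$$\Delta bkg\le(k/\varepsilon)^{O(k)}L^{1/3}\log^3(2L)\le(k/\varepsilon)^{O(k)}\sqrt{\log n},$$
and the running time is
$$(|X|+n)^{O(1)}\exp\!\big((k/\varepsilon)^{O(k)}\sqrt{\log n}\big).\tag{8}$$

**General instances.** Let $R$ be the largest distance between paired terminals. We may assume $R>0$. Then $R\le\mathrm{OPT}\le nR$. By shortcutting, some optimal forest has no non-terminal vertex of degree at most 2, and hence has at most $4n$ edges.

Join two terminals if their distance is at most $nR$, and call the connected components *classes*. Each pair of $W$ lies in one class, and so do the terminals of each tree of the optimal forest. For each class, take the ball of radius $2n^2R$ around one of its terminals. It contains the class and all its trees.

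Compute an $(\varepsilon R/n)$-net of this ball, and move each terminal of the class to a nearest net point. After scaling distances by $n/(\varepsilon R)$, we have a normalized instance on the net. By (1) it has at most $\min\big(|X|,(16n^3/\varepsilon)^k\big)$ points. Solve these instances separately, and join each original terminal to its net point. There are at most $n$ instances, so (8) gives both running time bounds of the theorem.

In the original scale, moving the vertices of the optimal forest to the nets adds at most $4n\cdot2\varepsilon R/n\le8\varepsilon\,\mathrm{OPT}$ to its weight. Joining the terminals to their net points costs at most $2\varepsilon\,\mathrm{OPT}$. So the output is feasible and has expected weight at most
$$\big((1+14\varepsilon)(1+8\varepsilon)+2\varepsilon\big)\mathrm{OPT}\le(1+80\varepsilon)\mathrm{OPT}.$$

Run this algorithm with $\varepsilon/160$ in place of $\varepsilon$. The excess of the output's weight over $\mathrm{OPT}$ is nonnegative and has expectation at most $\frac\varepsilon2\mathrm{OPT}$. By Markov's inequality, it is at most $\varepsilon\,\mathrm{OPT}$ with probability at least $1/2$. ∎

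## References

[A] S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *J. ACM* 45, 1998.

[BG] Y. Bartal and L.-A. Gottlieb. Near-linear time approximation schemes for Steiner tree and forest in low-dimensional spaces. *STOC* 2021, 1028–1041. arXiv:1904.03611.

[BGK] Y. Bartal, L.-A. Gottlieb and R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. *STOC* 2012. arXiv:1112.0699.

[BH] M. Bateni and M. Hajiaghayi. Euclidean prize-collecting Steiner forest. *Algorithmica*, 2012. arXiv:0912.1137.

[BHM] M. Bateni, M. Hajiaghayi and D. Marx. Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth. *J. ACM* 58, 2011. arXiv:0911.5143.

[BKM] G. Borradaile, P. Klein and C. Mathieu. A polynomial-time approximation scheme for Euclidean Steiner forest. *FOCS* 2008. arXiv:1302.7270.

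[CHJ] T-H. H. Chan, S. Hu and S. H.-C. Jiang. A PTAS for the Steiner forest problem in doubling metrics. *SIAM J. Comput.* 47, 2018. arXiv:1608.06325.

[EKM] D. Eisenstat, P. Klein and C. Mathieu. An efficient polynomial-time approximation scheme for Steiner forest in planar graphs. *SODA* 2012. arXiv:1110.1320.

[MPX] G. L. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. *SPAA* 2013.

[RS] K. Ren and M. R. Salavatipour. Approximation schemes for orienteering and deadline TSP in doubling metrics. arXiv:2405.00818, 2024.

[T] K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. *STOC* 2004.
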